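\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[square,numbers,sort]{natbib}
\usepackage{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\du}[1]{\mathbbm{k}^{#1}}
\newcommand{\BCh}[1]{\Hom(#1,\widehat{#1})}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SpAutc}{SpAut_c}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

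\title[Automorphisms of group doubles]{A short proof of Keilberg's theorem on automorphisms of group doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Keilberg's description of $\Aut(\D(G))$, where $\D(G)$ is the Drinfeld double of a purely non-abelian finite group $G$. The proof computes the orbit and the stabilizer of the canonical projection $\D(G)\to\kk G$, and needs no classification of the endomorphisms of $\D(G)$. We also show that the four subgroups in this description generate $\Aut(\D(G))$ for every finite group, although their product is the whole group only when $G$ is purely non-abelian.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper gives a new proof of a theorem of \citet{Kei} on the Hopf automorphisms of the Drinfeld double $\D(G)$ of a finite group $G$. The theorem writes $\Aut(\D(G))$ as a product of four explicit subgroups when $G$ is purely non-abelian, that is, when the only abelian direct factor of $G$ is the trivial one.

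The original proof starts from the classification by \citet{ABM} of morphisms between bicrossed products. This presents an endomorphism of $\D(G)$ as a $2\times2$ matrix of maps $p,u,r,v$ subject to five equations. Keilberg shows that for an automorphism $p$ is governed by central subgroups and the coalgebra map $u$ is a Hopf map. He then multiplies the matrix by that of the inverse automorphism to prove that $u$ and $v$ are invertible, and finally factors the matrix. \citet{KS} treat groups with an abelian direct factor, quoting the purely non-abelian case from \citep{Kei}. The coset decompositions of \citet{LP} and the extension to twisted doubles in \citep{KeiTw} are built on the same four components. We know of no earlier proof that avoids them.

Our proof looks only at the composite $\pi\psi$ of an automorphism $\psi$ with the projection $\pi\colon\D(G)\to\kk G$. This composite is cocentral, which forces it to take the same value on conjugate idempotents of $\du{G}$. That observation reduces $\pi\psi$ to a pair of group homomorphisms. Two of the four subgroups then account for the orbit of $\pi$, and the other two form its stabilizer. The map $u$, the five equations and the matrix calculus never arise, and the main theorem is proved from the definitions.

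Several ingredients are borrowed. The four subgroups are those of \citep{Kei}, where the copy of $\Aut(G)$ is credited to \citet{Co}. It is well known that $\D(G)$ is a cocentral extension \citep[Example 2.9]{KMM}, and \citet{BP} use cocentral maps to control isomorphisms between other such extensions. The computation of the stabilizer is of a standard kind for extensions and biproducts; compare \citep{Krop,Rad}. Pure non-abelianness enters through Fitting's argument, as it does in \citep{Kei} and in earlier work on automorphisms of groups \citep{AY,BCM}.

Throughout, $G$ is a finite group with center $Z=Z(G)$, and $\kk$ is an algebraically closed field of characteristic zero. The algebra $\du{G}$ of functions on $G$ has the basis of point masses $\{e_g\}_{g\in G}$. Its group-like elements form the group $\widehat G=\Hom(G,\kk^\times)$. For $v\in\End(G)$ and $a\in\du{G}$ we put $v^*(a)=a\circ v$. Homomorphisms into an abelian group form a group under pointwise multiplication, and this is the group structure meant on $\End(Z)$ and $\BCh{G}$. The group of central automorphisms is $\Aut_c(G)=C_{\Aut(G)}(\Inn(G))$.

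Section \ref{sec:pre} recalls the structure of $\D(G)$. Section \ref{sec:pv} describes the composites $\pi\psi$, and Section \ref{sec:subgroups} constructs the four subgroups and finds the stabilizer of $\pi$. In Section \ref{sec:main} we deduce Keilberg's theorem, in the following form.

\begin{theorem}
For every finite group $G$ there are subgroups
\[S\cong\End(Z(G)),\quad T\cong\BCh{G},\quad U\cong\Aut_c(G),\quad V\cong\Aut(G)\]
of $\Aut(\D(G))$ with the following properties.
\begin{enumerate}
\item The multiplication map $T\times U\times V\times S\to\Aut(\D(G))$ is injective. In particular, any two of the subgroups meet trivially.
\item This map is bijective if and only if $G$ is purely non-abelian. In particular, the subgroups generate $\Aut(\D(G))$ in that case.
\item If $Z(G)=1$, then $\Aut(\D(G))\cong\Aut(G)\ltimes\BCh{G}$, with action $r^v=v^*rv$.
\end{enumerate}
\end{theorem}

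Part (ii) is the exact factorization statement of \citep[Theorems 5.7 and 5.15]{Kei}. The introduction of \citep{Kei} words it differently, saying that the subgroups \emph{generate} $\Aut(\D(G))$ if and only if $G$ is purely non-abelian. Taken literally, the ``only if'' in that wording is false, already for $G=\mathbb Z_2$. Section \ref{sec:generation} settles this point by showing that $\Aut(\D(G))=TUVST$ for every finite group. That section uses a lemma of Bass, and is not needed for the Theorem.

\section{Preliminaries}\label{sec:pre}
We use only the basic definitions concerning Hopf algebras, for which see \citep{Mo}, and write $\Delta(d)=d_{(1)}\otimes d_{(2)}$. For $a\in\du{G}$ and $h\in G$ we abbreviate $a\#h\in\D(G)$ to $ah$. Thus $\D(G)$ has basis $\{e_gh\}_{g,h\in G}$, contains $\du{G}$ and $\kk G$ as subalgebras, and satisfies
\begin{equation}\label{eq:conj}
he_gh^{-1}=e_{hgh^{-1}}.
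\end{equation}
The counit sends $ah$ to $a(1)$, and
\[\Delta(e_g)=\sum_{xy=g}e_y\otimes e_x,\qquad \Delta(h)=h\otimes h.\]
We always give $\du{G}$ this comultiplication. A Hopf map out of $\D(G)$ amounts to a pair of Hopf maps out of $\du{G}$ and $\kk G$ which respect \eqref{eq:conj}. By \eqref{eq:conj}, the elements of $\widehat G$ and of $Z$ are central in $\D(G)$.

The projection $\pi\colon\D(G)\to\kk G$, $\pi(ah)=a(1)h$, is a surjective Hopf map. For $d=ah$, both sides of
\begin{equation}\label{eq:cocentral}
\pi(d_{(1)})\otimes d_{(2)}=\pi(d_{(2)})\otimes d_{(1)}
\end{equation}
equal $h\otimes ah$. So \eqref{eq:cocentral} holds for all $d\in\D(G)$, which is what it means for $\pi$ to be cocentral. The same computation gives
\begin{equation}\label{eq:fibre}
\du{G}h=\{d\in\D(G)\mid \pi(d_{(1)})\otimes d_{(2)}=h\otimes d\}.
\end{equation}
In particular, a group-like element $d$ with $\pi(d)=h$ has $dh^{-1}\in\widehat G$. The group-like elements of $\D(G)$ therefore form the group $\widehat G\times G$.

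Finally, we decompose $\du{G}$ into eigenspaces for translation by $Z$:
\[\du{G}=\bigoplus_{\chi\in\widehat Z}F_\chi,\qquad
F_\chi=\{a\mid a(zg)=\chi(z)a(g)\text{ for all }z\in Z,\ g\in G\}.\]
Since $Z$ is central and $\Delta(a)$ is the function $(x,y)\mapsto a(yx)$, we have
\begin{equation}\label{eq:grading}
F_\chi F_{\chi'}\subseteq F_{\chi\chi'},\qquad
\Delta(F_\chi)\subseteq F_\chi\otimes F_\chi,\qquad
hF_\chi h^{-1}=F_\chi.
\end{equation}

\section{Essential properties of the projection}\label{sec:pv}
The group $\Aut(\D(G))$ acts by composition on the Hopf maps $\D(G)\to\kk G$. We begin by showing that the maps in the orbit of $\pi$ have a very restricted form.

\begin{prop}\label{prop:orbit}
For each $\psi\in\Aut(\D(G))$ there are unique group homomorphisms $p=p_\psi\colon\widehat Z\to Z$ and $v=v_\psi\colon G\to G$ such that
\begin{equation}\label{eq:pv}
\pi\psi(ah)=a(1)\,p(\chi)\,v(h)\qquad(\chi\in\widehat Z,\ a\in F_\chi,\ h\in G).
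\end{equation}
Moreover, $G=Z\,v(G)$.
\end{prop}
\begin{proof}
Put $f=\pi\psi$. Take $d=\psi(e_g)$ in \eqref{eq:cocentral} and apply $\id\otimes\psi^{-1}$ to get
\[\sum_{x\in G}f(e_{x^{-1}g})\otimes e_x=\sum_{x\in G}f(e_{gx^{-1}})\otimes e_x.\]
Comparing coefficients of $e_x$ and writing $g=xy$, we find
\begin{equation}\label{eq:key}
f(e_y)=f(e_{xyx^{-1}})\qquad(x,y\in G).
\end{equation}

This has two consequences. First, by \eqref{eq:conj} it says that $f(\du{G})$ commutes with $f(G)$. As $f(\du{G})$ is commutative, it is central in $f(\D(G))=\kk G$. Second, if $y\notin Z$ we may choose $x$ with $xyx^{-1}\neq y$, and then
\[f(e_y)=f(e_y)^2=f(e_ye_{xyx^{-1}})=0.\]

Hence $f|_{\du{G}}$ is the restriction map $\du{G}\to\du{Z}=\kk\widehat Z$ followed by a Hopf map $\kk\widehat Z\to\kk G$ with central image. Hopf maps between group algebras come from group homomorphisms. So the latter map is given by some $p\colon\widehat Z\to Z$, and $f|_{\kk G}$ is given by some $v\colon G\to G$. Since $a|_Z=a(1)\chi$ for $a\in F_\chi$, we obtain \eqref{eq:pv}. Uniqueness holds because each $F_\chi$ contains a function with $a(1)=1$, namely $\chi$ extended by zero. Finally, $G=Z\,v(G)$ because $f$ is surjective.
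\end{proof}

The last condition is enough to run Fitting's argument on $v$ itself.

\begin{lem}\label{lem:fitting}
Let $v\in\End(G)$ satisfy $G=Z\,v(G)$, and choose $n\geq1$ such that $v^n$ is idempotent. Then $\ker(v^n)\leq Z$ and $G=\ker(v^n)\times\Img(v^n)$. In particular, $v$ is bijective if $G$ is purely non-abelian.
\end{lem}
\begin{proof}
Such an $n$ exists because the monoid $\End(G)$ is finite. The subgroup $v(Z)$ commutes with $v(G)$ and with $Z$, so $v(Z)\leq Z$. Thus $v$ induces an endomorphism of $G/Z$, which is surjective and hence bijective. It follows that $\ker(v^n)\leq Z$. Since $v^n$ is idempotent, $G=\ker(v^n)\rtimes\Img(v^n)$, and the product is direct because the first factor is central.
\end{proof}

\begin{rem}
The maps $p$ and $v$ correspond to the bottom row of Keilberg's matrix, and the properties above can be found in, or read off from, \citep[Sections 2 and 3]{Kei}. The point here is that they can be proved without the top row, and that they suffice for the Theorem.
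\end{rem}

\section{Four subgroups of \texorpdfstring{$\Aut(\D(G))$}{Aut(D(G))}}\label{sec:subgroups}
We now construct the subgroups in the Theorem, and show that two of them make up the stabilizer of $\pi$.

\begin{df}\label{df:subgroups}
For $p\in\Hom(\widehat Z,Z)$, $r\in\BCh{G}$, $w\in\Aut_c(G)$ and $v\in\Aut(G)$, define linear maps $\D(G)\to\D(G)$ by
\begin{align*}
\lambda_p(ah)&=a\,p(\chi)\,h\quad(a\in F_\chi), & \tau_r(ah)&=a\,r(h)\,h,\\
\mu_w(e_gh)&=e_{w(g)}\,h, & \sigma_v(e_gh)&=e_{v(g)}\,v(h).
\end{align*}
Set $S=\{\lambda_p\}$, $T=\{\tau_r\}$, $U=\{\mu_w\}$ and $V=\{\sigma_v\}$.
\end{df}

\begin{prop}\label{prop:subgroups}
The maps $p\mapsto\lambda_p$, $r\mapsto\tau_r$, $w\mapsto\mu_w$ and $v\mapsto\sigma_v$ are injective group homomorphisms into $\Aut(\D(G))$. In particular, $S\cong\Hom(\widehat Z,Z)\cong\End(Z)$.
\end{prop}
\begin{proof}
Each $p(\chi)$ is a central group-like element. So the three properties in \eqref{eq:grading} show, in order, that $\lambda_p$ is multiplicative on $\du{G}$, is comultiplicative on $\du{G}$, and respects \eqref{eq:conj}. Each $r(h)$ is also a central group-like element, so $h\mapsto r(h)h$ is a Hopf map on $\kk G$ and $\tau_r$ respects \eqref{eq:conj}. For arbitrary $w,v\in\Aut(G)$, the Hopf maps $e_g\mapsto e_{w(g)}$ and $h\mapsto v(h)$ respect \eqref{eq:conj} exactly when
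\[w(hgh^{-1})=v(h)w(g)v(h)^{-1}\qquad(g,h\in G).\]
This holds if $w=v$, and also if $w\in\Aut_c(G)$ and $v=\id$. Units and counits are preserved in every case, so all four families consist of Hopf endomorphisms.

The defining formulas show that each of the four assignments turns products into composites, and gives the identity map precisely at the identity element. The last claim follows from $\widehat Z\cong Z$.
\end{proof}

\begin{prop}\label{prop:stabilizer}
An automorphism $\phi$ of $\D(G)$ satisfies $\pi\phi=\pi$ if and only if $\phi=\tau_r\mu_w$ for some $r\in\BCh{G}$ and $w\in\Aut_c(G)$. In this case $r$ and $w$ are unique.
\end{prop}
\begin{proof}
We have $\tau_r\mu_w(e_g)=e_{w(g)}$ and $\tau_r\mu_w(h)=r(h)h$. This gives sufficiency and uniqueness.

Conversely, suppose that $\pi\phi=\pi$. By \eqref{eq:fibre} with $h=1$, the map $\phi$ restricts to a Hopf automorphism of $\du{G}$. Dualizing, we see that $\phi(e_g)=e_{w(g)}$ for some $w\in\Aut(G)$. On $G$, the map $\phi$ is a homomorphism into $\widehat G\times G$ whose second component is the identity. So $\phi(h)=r(h)h$ with $r\in\BCh{G}$. Since $r(h)$ is central, applying $\phi$ to \eqref{eq:conj} gives $hw(g)h^{-1}=w(hgh^{-1})$. Therefore $w\in\Aut_c(G)$ and $\phi=\tau_r\mu_w$.
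\end{proof}

\section{Main Result}\label{sec:main}
Combining the orbit and the stabilizer gives a normal form, valid for any finite group.

\begin{lem}\label{lem:normalform}
An automorphism $\psi$ of $\D(G)$ lies in $TUVS$ if and only if $v_\psi$ is bijective. In this case the expression $\psi=\tau_r\mu_w\sigma_v\lambda_q$ is unique.
\end{lem}
\begin{proof}
Let $v\in\Aut(G)$ and $q\in\Hom(\widehat Z,Z)$. By Proposition \ref{prop:stabilizer}, we have $\psi=\tau_r\mu_w\sigma_v\lambda_q$ for some $r,w$ if and only if $\pi\psi=\pi\sigma_v\lambda_q$, and then $r,w$ are unique. Now
\[\pi\sigma_v\lambda_q(ah)=a(1)\,v(q(\chi))\,v(h)\qquad(a\in F_\chi).\]
So by Proposition \ref{prop:orbit} the condition is that $v=v_\psi$ and $v\circ q=p_\psi$. These equations have exactly one solution $(v,q)$ if $v_\psi$ is bijective, and none otherwise.
\end{proof}

\begin{thm}\label{thm:main}
The multiplication map $T\times U\times V\times S\to\Aut(\D(G))$ is injective. It is bijective if and only if $G$ is purely non-abelian.
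\end{thm}
\begin{proof}
Injectivity is the uniqueness in Lemma \ref{lem:normalform}. If $G$ is purely non-abelian, then every $v_\psi$ is bijective by Proposition \ref{prop:orbit} and Lemma \ref{lem:fitting}, so the map is surjective.

Suppose instead that $G=C\times H$ with $C\neq1$ abelian, and fix an isomorphism $j\colon C\to\widehat C$. Define $r\in\BCh{G}$ and $p\in\Hom(\widehat Z,Z)$ by
\[r(ch)(c'h')=j(c)(c'),\qquad p(\chi)=j^{-1}(\chi^{-1}|_C),\]
where $c,c'\in C$ and $h,h'\in H$. For $c\in C$ the character $r(c)$ lies in $F_\chi$ with $\chi=r(c)|_Z$, and $p(\chi)=c^{-1}$. Hence
\[\pi\lambda_p\tau_r(c)=\pi\lambda_p(r(c)\,c)=c^{-1}c=1.\]
So $C\leq\ker(v_\psi)$ for $\psi=\lambda_p\tau_r$, and $\psi\notin TUVS$ by Lemma \ref{lem:normalform}.
\end{proof}

This proves parts (i) and (ii) of the Theorem. The following corollary contains part (iii), together with the factorization and order formula of \citep[Theorem 5.7]{Kei}. There $S$ is called $\Lambda(G)$ and $UV$ is called $\SpAutc(G)$.

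\begin{cor}\label{cor:structure}
The set $P=TUV$ is a subgroup, and $P=T\rtimes(U\rtimes V)$. We have exact factorizations $\Aut(\D(G))=PS=SP$ if and only if $G$ is purely non-abelian, and then
\[|\Aut(\D(G))|=|\End(Z)|\,|\BCh{G}|\,|\Aut_c(G)|\,|\Aut(G)|.\]
If $Z=1$, then $\Aut(\D(G))\cong\Aut(G)\ltimes\BCh{G}$ with $r^v=v^*rv$.
\end{cor}
\begin{proof}
Evaluating on $\du{G}$ and on $G$ gives
\[\sigma_v^{-1}\mu_w\sigma_v=\mu_{v^{-1}wv},\qquad
\mu_w^{-1}\tau_r\mu_w=\tau_{w^*r},\qquad
\sigma_v^{-1}\tau_r\sigma_v=\tau_{v^*rv}.\]
Together with the injectivity in Theorem \ref{thm:main}, this proves the claim about $P$ and shows that $P\cap S=1$. The factorizations and the order formula follow from the same theorem, since $SP=(PS)^{-1}$. If $Z=1$, then $G$ is purely non-abelian and $S=1$. Also $U=1$, because for $w\in\Aut_c(G)$ the elements $g$ and $w(g)$ induce the same inner automorphism. Thus $\Aut(\D(G))=T\rtimes V$, with the stated action.
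\end{proof}

\begin{rem}
The hypothesis on $\kk$ was used only for the character theory of $Z$ and its subgroups. The proof therefore works over any field containing a root of unity whose order is the exponent of $Z$. For centerless groups it works over every field.
\end{rem}

\section{Generation in the presence of abelian factors}\label{sec:generation}
When $G$ has a non-trivial abelian direct factor, the proof of Theorem \ref{thm:main} finds an element of $ST$ outside $TUVS$. So $TUVS$ is not a subgroup, and it remains to identify the subgroup it generates.

\begin{example}
Let $G=\mathbb Z_2$. Then $\D(G)$ is the group algebra of $\widehat G\times G$, and $\Aut(\D(G))\cong\operatorname{GL}_2(\mathbb F_2)$ has order six. The set $TUVS=TS$ has four elements, so it generates the whole group.
\end{example}

The same happens for every group. We need the following special case of Bass's theorem that semilocal rings have stable range one \citep{Bass}; see also \citep[(20.9)]{Lam}, applied to the opposite ring.

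\begin{lem}[Bass]\label{lem:bass}
Let $R$ be a finite ring with identity, and let $\alpha,\beta\in R$ satisfy $\alpha R+\beta R=R$. Then $\alpha+\beta y$ is a unit for some $y\in R$.
\end{lem}

\begin{thm}\label{thm:generation}
For every finite group $G$ we have $\Aut(\D(G))=TUVST$.
\end{thm}
\begin{proof}
Let $\psi\in\Aut(\D(G))$, and put $f=\pi\psi$ and $v=v_\psi$. By Lemma \ref{lem:normalform} it suffices to find $r\in\BCh{G}$ such that $v_{\psi\tau_r}$ is bijective.

Lemma \ref{lem:fitting} gives $G=K\times H$, with $K=\ker(v^n)$ abelian and $H=\Img(v^n)$. Both factors are stable under $v$, and $v(H)=H$ because $v^n$ is the identity on $H$. In particular, $v$ commutes with the projection $\kappa\colon G\to K$.

Since $\psi^{-1}$ preserves group-like elements, $\psi^{-1}(g)=r'(g)v'(g)$ for some homomorphisms $r'\colon G\to\widehat G$ and $v'\colon G\to G$. Applying $f$ gives
\[g=f(r'(g))\,v(v'(g))\qquad(g\in G).\]
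Restrict this to $K$ and apply $\kappa$. In the finite ring $\End(K)$ we obtain $1=\beta+\alpha\gamma$, where
\[\alpha=v|_K,\qquad \beta=\kappa fr'|_K,\qquad \gamma=\kappa v'|_K.\]
By Lemma \ref{lem:bass} there is $y\in\End(K)$ with $\alpha+\beta y$ invertible. Put $r=r'\circ y\circ\kappa$ and $\tilde v=v_{\psi\tau_r}$, so that $\tilde v(g)=f(r(g))\,v(g)$. Then $\tilde v(H)=v(H)=H$, and $\kappa\tilde v|_K=\alpha+\beta y$ maps onto $K$. Hence $\tilde v$ is surjective, and so bijective.
\end{proof}

\begin{rem}
The closest earlier result is the coset decomposition of \citet{LP}, which uses the same four subgroups and an additional family of automorphisms called reflections. Theorem \ref{thm:generation} shows that the reflections are not needed as generators.
\end{rem}

\end{document}
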